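# DEFORMATION QUANTIZATION WITHOUT CONTINUITY

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Kontsevich [Ko] classified the star-products on a smooth manifold $X$ by formal Poisson structures. The coefficients of a star-product are assumed to be bidifferential operators. Here we drop this assumption and consider all formal deformations of $C^\infty(X)$ as an abstract ring, with no locality, no continuity, and not even $\mathbf R$-linearity.

We prove that such a deformation is automatically a star-product on the open set where its Poisson bracket is non-zero. Thus, for brackets without zeros, Kontsevich's classification is the classification of *all* deformations. This covers symplectic manifolds and regular Poisson manifolds of positive rank. The regularity theorem holds for real-valued functions, and for complex-valued functions if complex conjugation deforms to an involution.

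We also show that neither hypothesis can be omitted. A single zero of first order, that of the linear bracket on $su(2)^*$, allows deformations which are not star-products. For complex functions without an involution there are such deformations for every Poisson structure, even for the symplectic plane.

### 0.1. Content of the paper

Section 1: definitions and statements.

Section 2: restriction of deformations to closed sets, and reduction to a cube with two commuting derivations.

Section 3: the two derivations define a summation of series inside the deformed ring. Summing binary expansions, we find a distinguished copy of $\mathbf R$ in its center.

Section 4: each element of the ring gets a symbol, which is shown to be smooth along two families of hyperplanes.

Section 5: a positivity argument shows that symbols are smooth.

Section 6: the counterexamples.

### 0.2. Earlier work

It was known that bidifferential cochains can be replaced by local cochains [CGD], or by cochains continuous in the $C^\infty$ topology (see [Co], [Pf], [N], and [Pi] for the resulting deformation theory). It was also known that a linear equivalence between two star-products is given by differential operators [GR]. The lemma in 2.3 is a variant of that argument. For regular algebras of finite type no continuity assumption is needed, and the full Hochschild complex is formal (see [DTT]).

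These results rest on the Hochschild–Kostant–Rosenberg theorem. That theorem fails for arbitrary cochains on $C^\infty(X)$ (see 1.5), so we need a different method. I know of no earlier classification of discontinuous deformations.

Several tools below are classical: the gliding hump argument, Tougeron's factorization of flat functions [T], Whitney's extension theorem [Wh], Gerstenhaber's twist by commuting derivations [Ge], and asymptotic summation.

## 1. Deformations of the ring of functions

### 1.1. Definitions

Let $X$ be a second countable smooth manifold of dimension $d\ge1$. Let $\mathbf k$ be $\mathbf R$ or $\mathbf C$, and put $A=C^\infty(X,\mathbf k)$.

**Definition.** A *deformation* of a commutative $\mathbf Q$-algebra $A$ is an associative unital ring $\mathcal A$ with a central element $\hbar$ and a ring isomorphism $\mathcal A/\hbar\mathcal A\simeq A$, such that $\hbar$ is not a zero divisor and $\mathcal A$ is $\hbar$-adically complete. Isomorphisms of deformations fix $\hbar$ and induce the identity on $A$.

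Equivalently, a deformation is an associative product $fg+\sum\hbar^nB_n(f,g)$ on $A[[\hbar]]$ with arbitrary biadditive $B_n$. A deformation of $C^\infty(X,\mathbf k)$ is *real* if $\mathbf k=\mathbf R$. It is *Hermitian* if $\mathbf k=\mathbf C$ and it carries an anti-automorphism $F\mapsto F^*$ of order two which fixes $\hbar$ and induces complex conjugation.

As in [Ko], a *star-product* has $\mathbf k$-bilinear bidifferential coefficients $B_n$, each of bounded order. A *gauge transformation* is a series $1+\sum\hbar^nD_n$ of differential operators, each of bounded order. We call a deformation *exotic* if it is not isomorphic to a star-product.

**Definition.** A *symbol map* for $\mathcal A$ on an open set $U\subset X$ consists of a star-product $\star$ on $U$ and an $\hbar$-linear ring homomorphism
$$\sigma:\mathcal A\longrightarrow (C^\infty(U)[[\hbar]],\star)$$
which is the restriction of functions modulo $\hbar$.

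### 1.2. First approximation: the leading bracket

**Lemma.** *Let $X$ be a manifold or a closed cube, and let $U\subset X$ be open. Every additive map $D:C^\infty(X)\to C^\infty(U)$ satisfying the Leibniz rule is a vector field on $U$.*

**Proof:** The Leibniz rule implies that $D$ is local and kills the dense subfield $\mathbf Q$, respectively $\mathbf Q(i)$, of $\mathbf k$. Suppose that $D(c)(a)\neq0$ for a constant $c$ and a point $a\in U$.

Choose distinct points $a_n\to a$ of $U$ and bump functions $\theta_n$ with disjoint supports, with $\theta_n=1$ near $a_n$. Choose $q_n$ in the dense subfield so close to $nc$ that $f=\sum(nc-q_n)\theta_n$ is smooth. Then $Df(a_n)=nD(c)(a_n)$ is unbounded, which is impossible. Hence $D$ is $\mathbf k$-linear, and so is a vector field. *Q.E.D.*

Let $\mathcal A$ be a non-commutative deformation. Let $\ell\geq1$ be the largest integer such that all commutators are divisible by $\hbar^\ell$. By the lemma and the Jacobi identity, $\hbar^{-\ell}[F,G]$ reduces to the bracket of a Poisson bi-vector field. We call it the *leading bracket*. In the Hermitian case it is $i$ times a real bracket.

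### 1.3. Main theorem

**Theorem.** *Let $\mathcal A$ be a non-commutative real or Hermitian deformation of $C^\infty(X)$. Let $X_0$ be the open set where its leading bracket is non-zero. Then $\mathcal A$ has a symbol map $\sigma$ on $X_0$, unique up to a unique gauge transformation. In the Hermitian case $\sigma$ can be chosen so that $\sigma(F^*)=\overline{\sigma(F)}$.*

*If $X_0=X$, then $\sigma$ is an isomorphism of $\mathcal A$ with a star-product.*

Kontsevich's theorem [Ko, 1.3] identifies gauge classes of star-products with formal Poisson structures
$$\alpha=\alpha_1\hbar+\alpha_2\hbar^2+\dots,\qquad[\alpha,\alpha]=0,$$
taken up to formal diffeomorphisms equal to the identity at $\hbar=0$. Up to normalization, the leading bracket is the first non-zero coefficient of $\alpha$. The uniqueness of symbol maps shows that star-products which are isomorphic as deformations are gauge equivalent. We obtain the following classification.

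**Corollary.** *Isomorphism classes of all deformations of the ring $C^\infty(X,\mathbf R)$ with nowhere vanishing leading bracket are in bijection with equivalence classes of formal Poisson structures whose first non-zero coefficient vanishes nowhere.*

### 1.4. The hypotheses cannot be omitted

**Theorem.**

*(a) There is an exotic real deformation of $C^\infty(su(2)^*)$ whose leading bracket is the linear Poisson bracket. The same holds for any non-zero Poisson structure on $\mathbf R^d$ vanishing to infinite order at some point.*

*(b) For every $X$, every star-product on $C^\infty(X,\mathbf C)$ and every $m\geq1$, there is an exotic deformation which agrees with it modulo $\hbar^m$ and is a $\mathbf C[[\hbar]]$-algebra.*

### 1.5. Remarks

A deformation with $\mathbf R$-bilinear coefficients is the same as a deformation of the ring together with a homomorphism $\iota$ from $\mathbf R$ to its center, with $\iota(c)\equiv c$ modulo $\hbar$. So the main theorem classifies these deformations too. For instance, let $X$ be connected and let the leading bracket be symplectic. Then the center is $\mathbf R[[\hbar]]$, and the $\mathbf R$-linear equivalence classes are the pairs consisting of a Kontsevich class and a homomorphism $\iota:\mathbf R\to\mathbf R[[\hbar]]$ lifting the identity.

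The inclusion $D_{poly}(X)\subset C^\bullet(A,A)[1]$ is never a quasi-isomorphism. To see this, let $\delta\ne0$ be a derivation of the field $\mathbf R$. Using a basis of $A$ over $\mathbf R$, choose an additive map $T:A\to A$ with $T(cf)=cT(f)+\delta(c)f$. Its coboundary is an $\mathbf R$-bilinear symmetric cocycle. By 1.2 this is not the coboundary of an $\mathbf R$-linear map. On the other hand, a symmetric class coming from $D_{poly}(X)$ is zero.

I do not know exactly which real Poisson structures with zeros admit exotic deformations. A sufficient condition is given in 6.2.

## 2. Localization

### 2.1. Lifting from $\hbar=0$

A $\mathbf Q[[\hbar]]$-module $M$ is *topologically free* if it is complete and has no $\hbar$-torsion. Its *reduction* is $\overline M=M/\hbar M$. The following standard facts are proved by successive approximation.

**Lemma.** *Let $u:M\to M'$ be a homomorphism of topologically free modules. If $\overline u$ is surjective, then $u$ is surjective and $\ker u$ is topologically free with reduction $\ker\overline u$. If $\overline u$ is injective, then $u$ is injective and $u(M)\cap\hbar M'=\hbar\,u(M)$.*

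In particular, $u$ is bijective if $\overline u$ is.

### 2.2. Restriction to closed sets

In this subsection $X$ is a manifold or a closed cube. For a closed set $Z\subset X$, let $I_Z\subset A$ be the ideal of functions flat on $Z$. Thus $A/I_Z$ is the algebra of Whitney jets on $Z$.

Tougeron's lemma [T, V.2.4] says that finitely many elements of $I_Z$ can always be written as $uf_1,\dots,uf_r$, with $u,f_j\in I_Z$ and $u>0$ outside $Z$. It is stated for Euclidean space and passes to $X$ by a closed embedding. In particular $I_Z^2=I_Z$.

**Lemma.** *Let $J\subset\mathcal A$ be the preimage of $I_Z$. Then $\mathcal A(Z):=\varprojlim\mathcal A/J^n$ is a deformation of $A/I_Z$.*

**Proof:** We first show that $J^n\cap\hbar\mathcal A=\hbar J^{n-1}$. Let $F\in J^n\cap\hbar\mathcal A$, and write $F$ as a finite sum of products of $n$ elements of $J$. Applying Tougeron's lemma to the first factors, we get
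$$F\equiv U_1F'\pmod{\hbar J^{n-1}},\qquad F'\in J^n,$$
where $U_1\in J$ lifts $u$. Multiplication by $u$ is injective on $I_Z$, so $F'\in\hbar\mathcal A$. After $n-1$ such steps, $F$ is congruent to an element of $U_1\cdots U_{n-1}\hbar\mathcal A\subset\hbar J^{n-1}$.

We therefore have exact sequences
$$0\to\mathcal A/J^{n-1}\xrightarrow{\ \hbar\ }\mathcal A/J^n\to A/I_Z\to0.$$
In the limit they show that $\mathcal A(Z)$ has no $\hbar$-torsion and that $\mathcal A(Z)/\hbar^n=\mathcal A/J^n$. *Q.E.D.*

For $Z'\subset Z$ there is a restriction homomorphism $\mathcal A(Z)\to\mathcal A(Z')$. A derivation maps $J^{n+1}$ into $J^n$. So derivations, and also the involution, act on all $\mathcal A(Z)$ compatibly with restriction.

### 2.3. Uniqueness and gluing

**Lemma.** *Two symbol maps $(\star,\sigma)$ and $(\star',\sigma')$ on $U$ differ by a unique gauge transformation. The order of its $n$-th coefficient is bounded in terms of the orders of $B_j,B'_j$ for $j\le n$.*

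**Proof:** Suppose that the maps and the products agree modulo $\hbar^n$. Then $\hbar^{-n}(\sigma'-\sigma)$ reduces to an additive map $T:A\to C^\infty(U)$, and
$$T(fg)-fT(g)-T(f)g=(B_n'-B_n)(f,g).$$
The right-hand side is a symmetric bidifferential Hochschild cocycle. By [Ko, 4.6.1.1] it is the coboundary of a differential operator. The order of this operator is at most the total order of the cocycle, since the proof there respects the order filtration.

By 1.2, $T$ differs from this operator by a vector field, so $T$ is a differential operator. Apply $1+\hbar^nT$ to $(\star,\sigma)$ and continue. Uniqueness holds because elements of $A$ realize all jets at points of $U$. *Q.E.D.*

The main theorem now reduces to a local statement.

**Proposition.** *Each point of $X_0$ has a neighborhood with a symbol map for which $B_n$ has total order at most $2n$. In the Hermitian case it takes $*$ to complex conjugation.*

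Indeed, take such maps $\sigma_j$ on a locally finite covering $(U_j)$ of $X_0$, and a subordinate partition of unity $(\rho_j)$. Put $\sigma=\sum\rho_j\sigma_j$. By the lemma, $\sigma_j=D_{ji}\sigma_i$ on overlaps. Hence $\sigma=D_i\sigma_i$ on $U_i$, where $D_i=\sum_j\rho_jD_{ji}$ is a gauge transformation.

So $\sigma$ is a symbol map on each $U_i$. The corresponding star-products agree on overlaps and have uniformly bounded orders, so they glue. In the Hermitian case $\sigma$ still takes $*$ to conjugation. If $X_0=X$, then $\sigma$ is bijective by 2.1.

We prove the proposition in 2.4–5.2.

### 2.4. A normal form

In the Hermitian case, $i$ lifts to a square root of $-1$ in $\mathcal A$, which we again denote by $i$. Any commutator $[i,G]$ anticommutes with $i$, and looking at its leading coefficient we see that it is zero. So the lift is central. It is then unique, and $i^*=-i$.

Apply the splitting theorem [We] at a point of $X_0$, and rescale. We get coordinates $w=(x,y,z)$ and a cube $K=[0,1]^2\times K'$ containing the point in its interior, such that the reduction of $\nu^{-1}[\,\cdot\,,\cdot\,]$ satisfies
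$$\{x,y\}=1,\qquad\{x,z_r\}=\{y,z_r\}=0.$$
Here $\nu$ is a non-zero rational multiple of $\hbar^\ell$ in the real case, and of $i\hbar^\ell$ in the Hermitian case.

Lift $x$ to $\hat x\in\mathcal A(K)$ and put $\partial_y=\nu^{-1}[\hat x,\cdot\,]$. This derivation reduces to $\partial/\partial y$, which is surjective on $C^\infty(K)$. By 2.1 there is a lift $\hat y$ of $y$ with $\partial_y\hat y=1$. Put $\partial_x=-\nu^{-1}[\hat y,\cdot\,]$. The two derivations commute, because $[\hat x,\hat y]=\nu$ is central.

By 2.1, the modules
$$E^x=\ker\partial_y,\qquad E^y=\ker\partial_x,\qquad C=E^x\cap E^y$$
are topologically free. Their reductions consist of the smooth functions of $(x,z)$, of $(y,z)$, and of $z$, respectively. Choose lifts $\hat z_r\in C$ of $z_r$. In the Hermitian case we take all lifts self-adjoint, by averaging. The derivations then commute with $*$.

Let $\mu$ be the product of $\mathcal A(K)$. Denote by $E$ the same module with the twisted product
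$$\mu_E=\mu\circ\exp\Bigl(-\frac\nu2(\partial_x\otimes\partial_y-\partial_y\otimes\partial_x)\Bigr).\tag{1}$$
This product is associative [Ge]. Thus $E$ is a real or Hermitian deformation of $C^\infty(K)$, with derivations $\partial_x,\partial_y$. We have
$$\mu_E(\hat x,G)=\mu_E(G,\hat x)=\tfrac12\bigl(\mu(\hat x,G)+\mu(G,\hat x)\bigr),$$
and likewise for $\hat y$. Hence *$\hat x$ and $\hat y$ are central in $E$.* Until the end of section 5 we use the product of $E$.

## 3. Sequences and real numbers

### 3.1. Nets

**Definition.** A *net* consists of a closed set $P_\infty\subset[0,1]^2$, a family $(P_j)_{j\in\Lambda}$ of closed coordinate rectangles in the square, and positive integer weights $|j|$, each weight occurring finitely often. Segments and points count as rectangles. We require, for some $c>0$:

1) every point of $P_j$ is within distance $1/|j|$ of $P_\infty$;

2) the distance from $P_j$ to $P_\infty$ and to every other rectangle is at least $c|j|^{-2}$.

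The set $P=P_\infty\cup\bigcup P_j$ is closed. Put
$$E_P=\ker\bigl(E(P\times K')\to E(P_\infty\times K')\bigr).$$
We call a family of functions or jets *rapidly decreasing* if each derivative is uniformly $O(|j|^{-N})$ for all $N$.

The reduction of $E_P$ is the space of all rapidly decreasing families of Whitney jets on the sets $P_j\times K'$. Indeed, flatness on $P_\infty\times K'$ implies rapid decrease, by 1). Conversely, a rapidly decreasing family, extended by zero, satisfies Whitney's conditions [Wh]. For two points of the same piece this is Taylor's formula. For points $p,q$ of different pieces, the jets at both points are $O(|p-q|^N)$ for all $N$, by 2).

On this reduction $\partial_y$ is surjective, and $\partial_x$ is surjective on $\ker\partial_y$. To see this, integrate on each rectangle from one of its sides, formally if the rectangle is degenerate in that direction. The same holds for a single rectangle. So by 2.1, restriction identifies $C$ with the joint kernel of $\partial_x,\partial_y$ in $E(P_j\times K')$.

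Let $S(P)$ be the joint kernel of $\partial_x,\partial_y$ in $E_P$. Restricting to the rectangles and applying 2.1, we obtain:

**Lemma.** *$S(P)$ is a topologically free sub-bimodule of $C^\Lambda$ over $C$. Reduction of entries identifies $\overline{S(P)}$ with the rapidly decreasing families in $C^\infty(K')$. In particular, $S(P)\cap\hbar C^\Lambda=\hbar S(P)$.*

Two rules follow, because in each case the restriction map is bijective modulo $\hbar$.

*Splitting.* A partition of $\Lambda$ into two subsets decomposes $S(P)$ into the product of the modules of the two subnets. So $S(P)$ is stable under multiplication by the indicator function of any subset of $\Lambda$. It also contains all finitely supported families.

*Shrinking.* Let $P'$ be a net with the same indices and comparable weights, with $P'_j\subset P_j$ and $P'_\infty\subset P_\infty$. Then $S(P')=S(P)$ inside $C^\Lambda$.

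### 3.2. Double sequences

Let $S$ be the module of the net of points $(1/n,1/m)$, $n,m\ge1$, with weights $\max(n,m)$ and $P_\infty=\{xy=0\}$.

The module $S$ is stable under shifts of either index, in both directions, with missing entries set to zero. Indeed, consider the net of segments joining $(1/n,1/m)$ to $(1/(n+1),1/m)$, for $n$ of a fixed parity. It can be shrunk to either set of endpoints. Together with splitting, this gives the shifts in $n$. The shifts in $m$ are obtained in the same way.

Therefore the operators
$$(\Delta u)_{n,m}=u_{n,m}-u_{n,m+1},\qquad(Ru)_{n,m}=u_{n,m}-\tfrac12u_{n,m-1}$$
act on $S$. They are bijective modulo $\hbar$, hence bijective.

Let $s_x$ be the module of sequences $(u_{n,1})_n$, and $s_y$ the module of sequences $(u_{1,m})_m$, where $u\in S$. By splitting and shifting, every row $(u_{n,m})_m$ of an element of $S$ lies in $s_y$. Neither $s_x$ nor $s_y$ contains a non-zero constant sequence, as one sees by dividing by a power of $\hbar$ and reducing.

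**Lemma.** *We have $s_x=s_y$.*

**Proof:** Let $u\in S$ be supported on the diagonal, and put $r=\Delta^{-1}u$. The $n$-th row of $r$ differs from the ordinary tail sums of the $n$-th row of $u$ by a constant sequence in $s_y$. This constant is zero, so $r_{n,1}=u_{n,n}$.

Thus $u\mapsto(u_{n,n})$ maps the diagonal elements of $S$ into $s_x$. The map is bijective modulo $\hbar$, so its image is $s_x$. By symmetry its image is also $s_y$. *Q.E.D.*

Denote this module by $s$. Inverting $R$, we find
$$(2^{-m}v_n)_{n,m}\in S\qquad\text{for all }v\in s.\tag{2}$$
In particular $(2^{-m})_m\in s$.

### 3.3. The constants

**Proposition.** *There is a ring homomorphism $\iota:\mathbf k\to C$ with $\iota(c)\equiv c$ modulo $\hbar$, whose image is central in $E$, such that $(\iota(c_n))\in s$ for every rapidly decreasing sequence $c_n\in\mathbf k$. In the Hermitian case $\iota(c)^*=\iota(\bar c)$.*

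**Proof:** It suffices to treat real $c$, since we already have the central element $i$.

*Step 1: definition.* Put $q_m(c)=2^{-m}\lfloor2^mc\rfloor$. The differences $q_m(c)-q_{m-1}(c)$ belong to $\{0,2^{-m}\}$, so they form an element of $s$. Since $\Delta$ is bijective on $s$, there is a unique $\iota(c)\in C$ such that
$$\bigl(\iota(c)-q_{m-1}(c)\bigr)_{m\geq1}\in s.\tag{3}$$
Clearly $\iota(c)\equiv c$ and $\iota(1)=1$. The map $\iota$ is additive, because $q_m(c+c')-q_m(c)-q_m(c')\in\{0,2^{-m}\}$. Hence it is $\mathbf Q$-linear. By uniqueness, $\iota(c)$ is self-adjoint in the Hermitian case.

The commutator of (3) with an element of $C$ is a constant sequence in $s$. So $\iota(c)$ is central in $C$. The derivation $[\iota(c),\cdot\,]$ of $E$ therefore kills $\hat x,\hat y,\hat z_r$. If it were non-zero, its leading term would be a non-zero vector field, by 1.2, killing all coordinates. So $\iota(c)$ is central in $E$.

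*Step 2: if $v\in s$ and $(c_n)$ is bounded, then $(\iota(c_n)v_n)\in s$.* By $\mathbf Q$-linearity we may assume $0\le c_n<1$. By (2) and splitting, the double sequence
$$u_{n,m}=\bigl(q_m(c_n)-q_{m-1}(c_n)\bigr)v_n$$
lies in $S$. By (3), the $n$-th row of $\Delta^{-1}u$ is $(\iota(c_n)-q_{m-1}(c_n))v_n$. Now take $m=1$.

*Step 3: multiplicativity.* The sequence $2^m(c-q_{m-1}(c))c'$ is bounded. By step 2 with $v_m=2^{-m}$,
$$\bigl(\iota(cc')-q_{m-1}(c)\iota(c')\bigr)_m\in s.$$
Subtract (3) multiplied by $\iota(c')$. The result is a constant sequence, so $\iota(cc')=\iota(c)\iota(c')$.

*Step 4: rapidly decreasing sequences.* Every such sequence is $O(\gamma_n)$ for some $\gamma_n=n^{-\kappa(n)}$, where $\kappa\geq0$ is non-decreasing and tends to infinity. By steps 2 and 3, it is enough to show that $(\iota(\gamma_n))\in s$.

By step 2, the formulas
$$(Lu)_1=u_1,\qquad(Lu)_n=u_n-\iota(\gamma_n/\gamma_{n-1})u_{n-1}\quad(n\geq2)$$
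define an operator on $s$. Modulo $\hbar$, the solution of $Lu=v$ is $u_n=\sum_{m\le n}(\gamma_n/\gamma_m)v_m$. This is rapidly decreasing whenever $v$ is, since $\gamma_n/\gamma_m\le1$ for $m\le n$, and $\gamma_n/\gamma_m\le n^{-\kappa(n)/2}$ for $m\le\sqrt n$. Hence $L$ is bijective on $s$. Finally, $L^{-1}(1,0,0,\dots)=(\iota(\gamma_n))$. *Q.E.D.*

From now on we regard $E$ as a $\mathbf k[[\hbar]]$-algebra by means of $\iota$, and omit $\iota$ from the notation.

## 4. Symbols

### 4.1. Taylor expansion at a point

Let $W:\mathbf k[w,\hbar]\to E$ be the $\mathbf k[\hbar]$-linear map sending a monomial in $w$ to the symmetrized product of the lifts $\hat w_r$. Fix $b\in K$, and put
$$Y_r=\hat w_r-b_r,\qquad Y_b^\alpha=W((w-b)^\alpha).$$
Thus $Y_b^\alpha$ is a symmetrized product of the $Y_r$.

Let $V_b^M$ be the sum of the right ideals $\hbar^jY_{r_1}\cdots Y_{r_p}E$ with $p+2j\ge M$. Commutators in $E$ are divisible by $\hbar$. Moving elements past the $Y_r$ one at a time, we see that $V_b^M$ is a two-sided ideal and that $V_b^MV_b^{M'}\subset V_b^{M+M'}$. Reordering a word of length $p$ changes it by an element of $\hbar V_b^{p-2}$. Hence
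$$V_b^M=\sum_{|\alpha|=M}Y_b^\alpha E+\hbar V_b^{M-2}.\tag{4}$$

**Lemma.** *The elements $\hbar^jY_b^\alpha$ with $|\alpha|+2j<M$ form a $\mathbf k$-basis of $E/V_b^M$.*

**Proof:** By Hadamard's lemma, the functions $t_r=w_r-b_r$ form a regular sequence generating the maximal ideal $\mathfrak m_b\subset C^\infty(K)$. So $\mathrm{Tor}_1^{\mathbf k[t]}(\mathbf k,C^\infty(K))=0$, and the same holds with $\mathbf k[t]/(t)^M$ in place of $\mathbf k$. Therefore the relations over $C^\infty(K)$ among the monomials $t^\alpha$ of degree $M$ are generated by the polynomial relations
$$t^{\beta+e_r}\,t_{r'}=t^{\beta+e_{r'}}\,t_r,\qquad|\beta|=M-1.$$
The lifts of the two sides differ by an element of $\hbar V_b^{M-1}$. With (4), this gives $V_b^M\cap\hbar E=\hbar V_b^{M-2}$. We obtain an exact sequence
$$0\to E/V_b^{M-2}\xrightarrow{\ \hbar\ }E/V_b^M\to C^\infty(K)/\mathfrak m_b^M\to0,$$
and the lemma follows by induction. *Q.E.D.*

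Thus every $F\in E$ has a unique expansion
$$F\sim\sum_\alpha\sigma_\alpha(F)(b)\,Y_b^\alpha,\qquad\sigma_\alpha(F)(b)\in\mathbf k[[\hbar]].$$
We write $\sigma=\sigma_0$. Modulo $\hbar$, the function $\sigma(F)$ is the reduction of $F$. So far its higher coefficients are arbitrary functions on $K$.

The definition gives
$$F\in V_b^M,\ \ M>|\alpha|+2N\quad\Longrightarrow\quad\sigma_\alpha(F)(b)\equiv0\pmod{\hbar^{N+1}}.\tag{5}$$
Since $\partial_yW(p)=W(\partial p/\partial y)$ and $\partial_yV_b^M\subset V_b^{M-1}$, we also have
$$\sigma_\alpha(\partial_yF)=(\alpha_y+1)\,\sigma_{\alpha+e_y}(F),\tag{6}$$
and likewise for $x$. In the Hermitian case $\sigma_\alpha(F^*)=\overline{\sigma_\alpha(F)}$.

### 4.2. Bounded symbols are smooth

By a *slice* we mean the intersection of $K$ with a hyperplane $x=\mathrm{const}$ or $y=\mathrm{const}$. Boundedness and smoothness of a series in $\hbar$ refer to each coefficient separately.

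**Lemma.** *Suppose that $\sigma_\alpha(F)$ is bounded on a slice $\Pi$ for all $\alpha$ and $F$. Then these functions are smooth on $\Pi$, and*
$$\partial\sigma_\alpha(F)/\partial w_r=(\alpha_r+1)\sigma_{\alpha+e_r}(F)$$
*for the directions $r$ tangent to $\Pi$.*

**Proof:** Fix $b\in\Pi$, $\alpha$ and $N$. Work modulo $\hbar^{N+1}$, and put $M=|\alpha|+2N+2$. Expand $F$ at $b$ modulo $V_b^{M+2N}$ and apply (4) repeatedly. We get a finite sum
$$F\equiv W(p)+\sum_{|\beta|\ge M}Y_b^\beta G_\beta,$$
where the polynomial $p$ is the truncated expansion. For $b'\in\Pi$ we have
$$Y_b^\beta=\sum_{\gamma\le\beta}\binom\beta\gamma(b'-b)^{\beta-\gamma}Y_{b'}^\gamma.$$
By (5), $\sigma_\alpha(Y_{b'}^\gamma G_\beta)(b')\equiv0$ unless $|\gamma|\le M-2$. For every $\gamma$ this expression is bounded in $b'$. Indeed, it is a combination of finitely many functions $\sigma_\alpha(W(w^\eta)G_\beta)(b')$, with coefficients polynomial in $b'$. Therefore
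$$\sigma_\alpha(F)(b')\equiv\frac{\partial^\alpha p(b')}{\alpha!}+O(|b'-b|^2).$$
This proves differentiability at $b$, with the stated derivative. Smoothness follows by iteration. *Q.E.D.*

### 4.3. Symbols are bounded on slices

**Proposition.** *All $\sigma_\alpha(F)$ are bounded, and hence smooth, on every slice.*

**Proof:** By symmetry it suffices to treat $\Pi=\{y=y_0\}$. By 2.1 we have $E=E^x\oplus(\hat y-y_0)E$. Iterating this and using that $\hat y$ is central, we reduce to the case where $F\in E^x$ and $\alpha$ does not involve $y$.

Consider the net of segments $P_n=[0,1]\times\{1/n\}$, with $P_\infty=[0,1]\times\{0\}$ and $|n|=n$. Let $\mathcal T$ be the kernel of $\partial_y$ in $E_P$. As in 3.1, $\mathcal T$ is a topologically free submodule of $(E^x)^{\mathbf N}$. Its reduction consists of all rapidly decreasing sequences of smooth functions of $(x,z)$. It is closed under products and is an $E^x$-bimodule.

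It also contains $S(P)$. Shrink this net to the points $(1,1/n)$, with limit set $\{(1,0)\}$, and do the same with the subnet defining $s_y$. This shows that $S(P)=s$. By 3.3, $\mathcal T$ therefore contains $\Sigma[[\hbar]]$, where $\Sigma$ is the space of rapidly decreasing sequences in $\mathbf k$.

Suppose that the coefficient of $\hbar^N$ in $\sigma_\alpha(F)$ is unbounded on $\Pi$. By compactness we can choose $b,b_n\in\Pi$ with $|b_n-b|\le2^{-n}$, such that this coefficient has absolute value at least $2^n$ at $b_n$.

Fix $M>|\alpha|+2N$, and let $\beta$ range over multi-indices in $(x,z)$. To elements $\lambda_\beta\in\Sigma[[\hbar]]$ and $G_\beta\in\mathcal T$ assign the sequence
$$n\longmapsto\sum_{|\beta|<M}\lambda_{\beta,n}Y_{b_n}^\beta+\sum_{|\beta|=M}Y_{b_n}^\beta G_{\beta,n}.\tag{7}$$
It lies in $\mathcal T$, because any polynomial in $b_n$ is a constant plus an element of $\Sigma$. Modulo $\hbar$, the map (7) is onto $\overline{\mathcal T}$, by Taylor's formula with integral remainder. So it is onto $\mathcal T$.

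Write the sequence $(2^{-n}F)$ in the form (7). By (5),
$$2^{-n}\sigma_\alpha(F)(b_n)\equiv\lambda_{\alpha,n}\pmod{\hbar^{N+1}}.$$
The coefficients on the right tend to zero. This contradicts the choice of $b_n$. *Q.E.D.*

## 5. Positivity

### 5.1. The algebra of symbols

Let $\mathcal E=\sigma(E)$. By section 4, its elements are smooth on all slices, and $\sigma$ takes $\partial_x,\partial_y$ to the ordinary partial derivatives.

In particular, $\sigma$ maps $E^y$ to series of smooth functions of $(y,z)$, and it maps $C$ to $C^\infty(K')[[\hbar]]$. Both maps are bijective by 2.1.

Now multiply two expansions. Since $\hat x,\hat y$ are central, terms involving $x$ or $y$ contribute nothing to $\sigma$ of the product. We get
$$\sigma(FG)=\sum_{\alpha,\beta}\frac{c_{\alpha\beta}(z)}{\alpha!\,\beta!}\;\partial_z^\alpha\sigma(F)\,\partial_z^\beta\sigma(G)=:\sigma(F)\star_z\sigma(G).\tag{8}$$
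Here $\alpha,\beta$ are multi-indices in $z$, and $c_{\alpha\beta}(b)=\sigma(Y_b^\alpha Y_b^\beta)(b)$. This function is a polynomial combination of symbols of elements of $C$, so it is smooth and depends only on $z$. By (5), its coefficient of $\hbar^n$ vanishes when $|\alpha|+|\beta|>2n$. Thus $\star_z$ is a star-product on $K'$. By (8), $\mathcal E$ is stable under pointwise multiplication by every $\psi(y)\in C^\infty[0,1]$.

Since $\partial_y$ is surjective, every $G\in\mathcal E$ equals $\partial H/\partial y$ for some $H\in\mathcal E$. Hence
$$\int_0^1G\,dy=H(x,1,z)-H(x,0,z)\quad\text{is smooth in }(x,z).\tag{9}$$
For any coefficient $g$ of an element of $\mathcal E$, we therefore have a linear map
$$T_g:C^\infty[0,1]\to C^\infty([0,1]\times K'),\qquad\psi\mapsto\int_0^1\psi(y)\,g\,dy.$$
For each fixed $(x,z)$ the integral is continuous in $\psi$. So $T_g$ is continuous, by the closed graph theorem.

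If $f\in C^\infty(K)$, the functions $f(x,\cdot\,,z)$ form a bounded subset of $C^\infty[0,1]$. Derivatives in $z$ commute with the integral, because $g$ is smooth on the slices $x=\mathrm{const}$. It follows that
$$\sup_{x,z}\Bigl|\int_0^1f\,\partial_z^\beta g\,dy\Bigr|<\infty\qquad\text{for all }f\in C^\infty(K)\text{ and all }\beta.\tag{10}$$

### 5.2. End of the proof of the main theorem

**Lemma.** *Every $G=\sum\hbar^ng_n\in\mathcal E$ is smooth on $K\cap\{0<y<1\}$.*

**Proof:** The coefficient $g_0$ is smooth. Let $n\ge1$, and assume the assertion for the coefficients of index less than $n$ of all elements of $\mathcal E$. Multiplying by a cut-off function of $y$, we may assume that $G$ vanishes near $y=0$ and $y=1$. Then $g_0,\dots,g_{n-1}$ are smooth on $K$.

In both the real and the Hermitian case, $\overline G$ belongs to $\mathcal E$. The coefficient of $\hbar^{2n}$ in $\overline G\star_zG$ is $|g_n|^2$ plus finitely many terms
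$$c(z)\,\partial_z^\alpha\overline g_p\;\partial_z^\beta g_q,\qquad\min(p,q)<n,$$
with smooth $c$. The integral over $y$ of the whole coefficient is bounded, by (9). The integral of each of the other terms is bounded, by (10). So $\int|g_n|^2dy$ is bounded. Applying the same argument to the $y$-derivatives of $G$, we get
$$\sup_{x,z}\int_0^1\Bigl|\frac{\partial^jg_n}{\partial y^j}\Bigr|^2dy<\infty\qquad\text{for all }j.\tag{11}$$

Consider the Fourier coefficients
$$a_m(x,z)=\int_0^1e^{-2\pi imy}g_n\,dy.$$
They are smooth functions. By (11), $\|a_m\|_{C^0}$ decreases faster than any power of $|m|$. By continuity of $T_{g_n}$, each norm $\|a_m\|_{C^j}$ grows at most polynomially. The interpolation inequality on a cube,
$$\|a\|_{C^j}\le\mathrm{const}_j\,\|a\|_{C^0}^{1/2}\,\|a\|_{C^{2j}}^{1/2},$$
shows that all these norms decrease rapidly. Hence $g_n=\sum a_me^{2\pi imy}$ is smooth. *Q.E.D.*

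Finally, undo the twist (1). The map $\mathcal A\to\mathcal A(K)\xrightarrow{\sigma}C^\infty(\mathrm{int}\,K)[[\hbar]]$ is a homomorphism to the tensor product of the Moyal product in $(x,y)$ with $\star_z$. The $n$-th coefficient of this star-product has total order at most $2n$. This proves the proposition in 2.3, and with it the main theorem. *Q.E.D.*

## 6. Exotic deformations

### 6.1. Modification at a point

Fix a star-product $\star$ on $X$, a point $a\in X$, and coordinates $x^1,\dots,x^d$ centered at $a$. Let $\mathcal M$ be the algebra of smooth functions on $X\setminus\{a\}$ each of whose derivatives grows at most polynomially in $1/|x|$ near $a$.

The functions flat at $a$ form an ideal $I\subset\mathcal M$. By Borel's theorem, $\mathcal O:=A/I=\mathbf k[[x]]$ is a subalgebra of $\mathcal M/I$. The star-product extends to $\mathcal M[[\hbar]]$ and descends to $(\mathcal M/I)[[\hbar]]$.

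Suppose we are given an $\hbar$-linear ring homomorphism for $\star$,
$$\varphi:\mathcal O[[\hbar]]\to(\mathcal M/I)[[\hbar]],\qquad\varphi(f)=f+\hbar^m\psi(f)+\dots\quad(f\in\mathcal O),$$
with $m\ge1$. Let $\mathcal A_\varphi\subset\mathcal M[[\hbar]]$ be the preimage of its image. It is an extension of $\mathcal O[[\hbar]]$ by $I[[\hbar]]$, and hence a deformation of $A$. It agrees with $\star$ modulo $\hbar^m$ and has the same leading bracket.

**Lemma.** *If $\psi$ kills all monomials $x^\alpha$ and $\psi(\mathcal O)\not\subset\mathcal O$, then $\mathcal A_\varphi$ is exotic.*

**Proof:** Suppose that $(A[[\hbar]],\star')\simeq\mathcal A_\varphi$ for a star-product $\star'$. Composing with the inclusion in $\mathcal M[[\hbar]]$, we get a symbol map on $X\setminus\{a\}$. By 2.3 it has the form $1+\sum\hbar^jD_j$, where the $D_j$ are differential operators of finite order on $X\setminus\{a\}$.

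Comparing coefficients of $\hbar^m$ gives $D_mf\equiv\psi(f)$ modulo $A$, for all $f\in A$. Taking $f$ equal to monomials near $a$, we see by induction on the degree that the coefficients of $D_m$ are smooth at $a$. Hence $\psi(\mathcal O)\subset\mathcal O$, a contradiction. *Q.E.D.*

### 6.2. Zeros of the bracket

**Proposition.** *Let $\mathbf k=\mathbf R$. Suppose that some $\chi\in\mathcal M\setminus A$ is central in $(\mathcal M/I)[[\hbar]]$. Then there is an exotic deformation with the same leading bracket as $\star$.*

**Proof:** The Taylor series at $a$ of the coefficients of $\star$ involve only countably many real numbers. So there is a non-zero derivation $\delta$ of the field $\mathbf R$ which kills all of them. Acting on the coefficients of power series, $\delta$ is a derivation of the ring $(\mathcal O[[\hbar]],\star)$. Since $\chi$ is central,
$$\varphi(F)=\sum_{j\ge0}\frac{\hbar^j}{j!}\,\chi^{\star j}\star\delta^jF$$
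is a ring homomorphism. Here $\psi=\chi\delta$ kills the monomials. If $\delta(c)\neq0$, then $\psi(c)=\delta(c)\chi\notin\mathcal O$. Apply 6.1. *Q.E.D.*

On $su(2)^*$ take Gutt's star-product [Gu], obtained from the enveloping algebra by symmetrization. It satisfies $x^r\star f-f\star x^r=\hbar\{x^r,f\}$. So $\chi=|x|$ commutes with the coordinates, and therefore with all polynomials. Since the product is bidifferential, $\chi$ commutes with all functions.

If a Poisson structure on $\mathbf R^d$ is flat at the origin, then so are the coefficients of all $B_n$, $n\ge1$, in the explicit formula of [Ko, section 2]. Then $(\mathcal M/I)[[\hbar]]$ is commutative, and again we can take $\chi=|x|$. This proves part (a) of the theorem in 1.4.

### 6.3. Complex deformations

Now let $\mathbf k=\mathbf C$, and let $\star$ be arbitrary. We use functions which oscillate rapidly on small balls accumulating at $a$. Only positive multiples of a fixed frequency will occur on each ball, so the construction is not stable under complex conjugation.

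#### 6.3.1. Wave packets

Choose $u_1,\dots,u_d\in(1,2)$ and $v_1,\dots,v_d\in(4,5)$, linearly independent over $\mathbf Q$. For a sequence $\varepsilon_n\to0$ put
$$a_n=(\varepsilon_n^{u_1},\dots,\varepsilon_n^{u_d}),\qquad\xi_n=(\varepsilon_n^{-v_1},\dots,\varepsilon_n^{-v_d}).$$
Choose the $\varepsilon_n$ so that the closed balls with centers $a_n$ and radii $\varepsilon_n^3$ are disjoint and lie in the positive orthant of the chart.

For $j\geq1$ and $\lambda\in\mathbf R$, consider the functions
$$\sum_n e^{ij\,\xi_n\cdot x}\,g_n\bigl((x-a_n)/\varepsilon_n^3\bigr)\in\mathcal M,$$
where the $g_n$ are smooth, supported in the closed unit ball, and satisfy $\|g_n\|_{C^p}=O(\varepsilon_n^\lambda)$ for each $p$. Let $N_j^\lambda$ be their image in $\mathcal M/I$, and put $N_j=\bigcup_\lambda N_j^\lambda$.

Each $N_j$ is a non-zero $\mathcal O$-module stable under differentiation, and $N_jN_{j'}\subset N_{j+j'}$. We have $N_j\cap\mathcal O=0$, since a smooth function vanishing on the negative orthant is flat at $a$.

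The filtration $N_j^\lambda$ is separated. It is also complete. To sum a series of elements whose exponents $\lambda$ tend to infinity, keep on the $n$-th ball only the first $p(n)$ terms, where $p(n)\to\infty$ sufficiently slowly.

Let $\mathbf F$ be the fraction field of $\mathcal O$, and let $\mathcal D=\mathbf F[\partial_1,\dots,\partial_d]$ be the ring of differential operators over it.

**Lemma.** *Each $N_j$ is an injective $\mathcal D$-module, on which every non-zero element of $\mathcal D$ acts bijectively.*

**Proof:** Write $\varepsilon^\lambda$ for the invertible operator multiplying $g_n$ by $\varepsilon_n^\lambda$. Write $O(\varepsilon^\eta)$ for an operator raising the filtration by at least $\eta$. On $N_j$ we have
$$x^r=\varepsilon^{u_r}(1+O(\varepsilon)),\qquad\partial_r=ij\,\varepsilon^{-v_r}(1+O(\varepsilon)).$$
A power series of order at least $M$ acts as $O(\varepsilon^M)$.

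Let $L=\sum c_{\alpha\beta}x^\alpha\partial^\beta$ be a non-zero operator of finite order with coefficients in $\mathcal O$. The numbers $\alpha\cdot u-\beta\cdot v$ which occur are distinct, and only finitely many lie below any given bound. Hence
$$L=c\,\varepsilon^\lambda(1+O(\varepsilon^\eta))$$
with $c\ne0$ and $\eta>0$. By the geometric series, $L$ is bijective. In particular, the action of $\mathcal O$ extends to $\mathbf F$. Clearing denominators, we see that all non-zero elements of $\mathcal D$ act bijectively.

The ring $\mathcal D$ is a Noetherian domain, so it has a skew field of fractions, which is flat over it. We have shown that $N_j$ is a vector space over this skew field. Therefore $N_j$ is injective over $\mathcal D$. *Q.E.D.*

#### 6.3.2. Construction of the homomorphism

Let $\mathbf k_0\subset\mathbf C$ be a countable field containing all Taylor coefficients of $\star$ at $a$. Let $\mathbf F_0$ be the fraction field of $\mathbf k_0[[x]]$. Consider the commutative differential algebra
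$$\mathcal R=\mathbf F\oplus\prod_{j\ge1}N_jt^j.$$
We construct a homomorphism of differential $\mathbf F_0$-algebras
$$\varphi=\mathrm{id}+\sum_{j\geq1} t^j\varphi_j:\mathbf F\to\mathcal R$$
with $\varphi_1(\mathcal O)\neq0$.

*The first term.* The module of Kähler differentials $\Omega=\Omega_{\mathbf F/\mathbf F_0}$ is a $\mathcal D$-module, with $\partial_r(df)=d(\partial_rf)$. Take $f\in\mathcal O$ whose coefficients are algebraically independent over $\mathbf k_0$.

For any $h\in\mathcal O$, some derivation of $\mathbf C$ over $\mathbf k_0$ takes the coefficients of $f$ to those of $h$. Acting coefficientwise, it gives a $\mathcal D$-linear map $\Omega\to\mathbf F$ with $df\mapsto h$. So an operator which annihilates $df$ annihilates every $h$, and is zero.

Thus $df$ generates a free submodule. By injectivity there is a $\mathcal D$-linear map $\Omega\to N_1$ which is non-zero on $df$. Let $\varphi_1$ be the corresponding derivation.

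*The higher terms.* Suppose that $\varphi$ is constructed up to degree $j-1$ in $t$. Pulling back the next truncation of $\mathcal R$, we get a square-zero extension of differential $\mathbf F_0$-algebras
$$0\to N_j\to\mathbf F'\to\mathbf F\to0.$$
A field extension in characteristic zero is formally smooth. Hence the conormal sequence
$$0\to N_j\to\Omega_{\mathbf F'/\mathbf F_0}\otimes_{\mathbf F'}\mathbf F\to\Omega\to0$$
is exact [M, Theorems 25.2 and 26.9]. It is a sequence of $\mathcal D$-modules, so it splits by injectivity.

A splitting gives an $\mathbf F_0$-derivation $\mathbf F'\to N_j$ which commutes with the $\partial_r$ and is the identity on $N_j$. Its kernel is a differential subalgebra mapping isomorphically onto $\mathbf F$. This defines $\varphi_j$.

*Conclusion.* Restrict $\varphi$ to $\mathcal O$, put $t=\hbar^m$, and extend $\hbar$-linearly. The resulting map respects ordinary products and derivatives, and it fixes the coefficients of $\star$. It is therefore a homomorphism for $\star$.

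The map $\psi=\varphi_1$ kills the monomials, and $\psi(f)\notin\mathcal O$. By 6.1, the deformation $\mathcal A_\varphi$ is exotic. Finally, $\partial_1$ is injective on each $N_j$, so $\varphi$ fixes all complex constants. Hence $\mathcal A_\varphi$ is a $\mathbf C[[\hbar]]$-algebra. This proves part (b) of the theorem in 1.4. *Q.E.D.*
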